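# Dipole operators at two loops: generic Yukawa and scalar contributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** FlavorKit obtains the Wilson coefficients of a user-defined model from generic tree-level and one-loop expressions. We extend the generic expressions for the dipole operators to two loops, including every graph without an internal vector boson. The result holds for any renormalizable set of scalars and Dirac or Majorana fermions, with arbitrary masses, charges and complex couplings. It contains the chirality flips inside the loops and on the external legs, is renormalized in the $\overline{\rm MS}$ scheme, and is given in closed form in terms of logarithms and dilogarithms. It applies to $\ell_j\to\ell_i\gamma$, $b\to s\gamma$, and magnetic and electric dipole moments. As an example, we find the leading $\mu\to e\gamma$ amplitude in a limit of the scotogenic model where the one-loop prediction is zero.

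## 1. Introduction

Radiative flavor transitions and dipole moments give some of the strongest constraints on physics beyond the Standard Model. Many of the models they test have Yukawa or scalar couplings of order one, and survive only because the one-loop amplitude is suppressed by alignment or cancellations. The next order can then dominate.

FlavorKit [1] made flavor calculations model independent. Each Wilson coefficient is computed once for generic fields, and the masses and vertices of a model are inserted afterwards. Its expressions stop at one loop. At that order the subject is well developed: there are general dipole formulas [2,3], generic matching conditions for rare meson decays [4], and automated matching codes [5].

Less is known at two loops. QCD corrections [6], photonic corrections [7] and Barr–Zee graphs [8] are available for broad classes of models. Corrections from Yukawa and scalar interactions have been computed case by case. Examples are fermion/sfermion loops in the MSSM [9], electric dipole moments in scotogenic models [10,11], and the recent matching for vector-like leptons [12]. The closest general result is that of Fujiwara, Hisano and Toma [13], whose reduction formulas treat the rainbow topology for electric dipole moments. Generic two-loop fermion self-energies [14] and functional matching methods [15] also exist. To our knowledge, they have not been turned into a generic dipole coefficient.

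Here we derive that coefficient for all two-loop topologies built from scalars and fermions, including the flavor-changing, CP-even and CP-odd parts. We use the constant-field technique [16], and follow Cvitanović and Kinoshita [17] in obtaining all photon attachments from one self-energy graph.

Sec. 2 sets up the method and illustrates it at one loop. Sec. 3 contains the two-loop result, its derivation, an application and several checks. We summarize in Sec. 4.

## 2. Computation of dipole coefficients

We write $\hat k=\gamma^\mu k_\mu$ and $\Pi_\mu=i\partial_\mu-eQA_\mu$. In a basis of mass and charge eigenstates, the model is

$$
\begin{aligned}
\mathcal L={}&\tfrac12\bar\Psi_i(\hat\Pi-M_i)\Psi_i+\tfrac12|\Pi_\mu\phi_a|^2-\tfrac12x_a|\phi_a|^2-\tfrac12\bar\Psi_iY^a_{ij}\Psi_j\phi_a\\
&-\tfrac1{3!}\lambda_{abc}\phi_a\phi_b\phi_c-\tfrac1{4!}\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d .
\end{aligned}\tag{1}
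$$

The sums run over particles and antiparticles, with self-conjugate fields counted once and $\phi_{\bar a}=\phi_a^*$. We use fermion-flow Feynman rules [18]. The couplings are $Y=Y_LP_L+Y_RP_R$, and a tilde exchanges $P_L$ and $P_R$. The scalars are expanded about the loop-corrected vacuum, so tadpoles vanish. All parameters are $\overline{\rm MS}$ parameters at the scale $\mu$.

A line $h$ has charge $Q_h$, momentum $q_h$, squared mass $x_h$ and denominator $D_h=1/(x_h-q_h^2)$. The external fermions have charge $Q$. We define

$$
\kappa=\frac1{16\pi^2},\qquad \int_k=\int\frac{d^4k}{i\pi^2},\qquad 
\mathcal F=\frac e2\sigma^{\mu\nu}F_{\mu\nu},\qquad q\theta q'=-\frac{ie}2F_{\mu\nu}q^\mu q'^\nu .
$$

It follows that $\hat\Pi^2=\Pi^2-Q\mathcal F$ and $\gamma\theta q=\frac14[\hat q,\mathcal F]$.

We keep the physical external masses $m_i,m_j$ to first order, as is usual at one loop. This requires them to be small compared with the total mass in any cut separating the two external fermions. Internal masses are arbitrary and nonzero. Massless lines are obtained as limits, whenever these exist. The calculation has three steps.

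**Step 1: the operators.** Through dimension six, the gauge-invariant one-particle-irreducible (1PI) action for two fermions is

$$
\mathcal L_{\rm eff}=\tfrac12\bar\Psi\big[K(\hat\Pi)+\mathcal FC_0+\mathcal FC_1\hat\Pi+\hat\Pi\tilde C_1^\dagger\mathcal F\big]\Psi . \tag{2}
$$

Here $K$ is the inverse propagator, and $C_{0,1}$ are matrices in flavor and chirality. The last term is fixed by hermiticity. The one remaining structure, $\gamma^\mu\partial^\nu F_{\mu\nu}$, vanishes for a real photon.

**Step 2: the coefficients.** The terms of Eq. (2) remain independent for constant $F_{\mu\nu}$. In Fock–Schwinger gauge, a propagator from $X'$ to $X$ is the phase $\exp(Q_hX'\theta X)$ times a translation-invariant function [16]. To first order in $F$, its Fourier transform is $D_h$ for a scalar, and

$$
(M_h+\hat q_h)D_h-\tfrac12Q_h\{M_h+\hat q_h,\mathcal F\}D_h^2 \tag{3}
$$

for a fermion. After the phase of the external charge is removed, the remaining phase of a graph is bilinear in the displacements $d_h$ of its lines. In momentum space,

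$$
d_{h'}\theta d_h\;\to\;[h,h']\equiv\frac{\partial}{\partial q_h}\,\theta\,\frac{\partial}{\partial q_{h'}} . \tag{4}
$$

The graph then takes the form $\Sigma_0(p^2)+\Sigma_1(p^2)\hat p+\Sigma_F(p)$, with $\Sigma_F$ linear in $F$. Since $\hat\Pi^2=\Pi^2-Q\mathcal F$, a part $-Q(\Sigma_0'\mathcal F+\frac12\Sigma_1'\{\hat p,\mathcal F\})$ of $\Sigma_F$ belongs to $K(\hat\Pi)$. The dipole part is therefore

$$
\Sigma_F+Q\big(\Sigma_0'\mathcal F+\tfrac12\Sigma_1'\{\hat p,\mathcal F\}\big)
=\mathcal FC_0+\mathcal FC_1\hat p+\hat p\,\tilde C_1^\dagger\mathcal F+O(p^2). \tag{5}
$$

**Step 3: the observables.** Let $U$ be the LSZ matrix of $K$, so that $\Psi=U\psi$ for the physical light states $\psi$. If $\hat\Pi\psi_j=m_j\psi_j$, then $K(\hat\Pi)U\psi=0$ also in the external field. Thus $K$ produces no anomalous dipole. The other terms give $\frac12\bar\psi\mathcal F\mathcal D\psi$, with

$$
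\mathcal D=\tilde U^\dagger C_0U+Em+m\tilde E^\dagger,\qquad E=\tilde U^\dagger C_1\tilde U,\qquad m={\rm diag}(m_j). \tag{6}
$$

Since $C_{0,1}$ start at one loop, the standard one-loop $U$ suffices at order $\kappa^2$. Write $\mathcal D=\mathcal D^LP_L+\mathcal D^RP_R$. The decay width for $m_i\ll m_j$ and the dipole moments are

$$
\Gamma(\ell_j\to\ell_i\gamma)=\frac{\alpha_{\rm em}m_j^3}{4}\big(|\mathcal D^L_{ij}|^2+|\mathcal D^R_{ij}|^2\big),\quad 
a_j=-\frac{2m_j}{Q}{\rm Re}\,\mathcal D^R_{jj},\quad d_j=-e\,{\rm Im}\,\mathcal D^R_{jj}. \tag{7}
$$

Up to a sign convention, $\mathcal D^{L,R}_{ij}/m_j$ are the coefficients $K_2^{L,R}$ of FlavorKit. Gluonic dipoles follow by taking the field along a Cartan generator of color and replacing $eQ_h$ by $g_s$ times its eigenvalue.

Let us apply these steps at one loop, with general propagators for later use. The fermion line 1 has propagator $f_0(\hat\Pi^2)+f_1(\hat\Pi^2)\hat\Pi$ and momentum $k$. The scalar line $a$ has propagator $\Delta(\Pi^2)$ and momentum $p-k$. Both lines join the same two points, so no phase remains. With $t=k^2$ and the couplings omitted,

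$$
\Sigma_F=-\kappa Q_1\int_k\big(f_0'\mathcal F+\tfrac12f_1'\{\hat k,\mathcal F\}\big)\Delta\big((k-p)^2\big).
$$

The angular averages are

$$
\Delta\big((k-p)^2\big)\to\Delta+\tfrac12p^2(t\Delta)''+\dots,\qquad 
\hat k\Delta\big((k-p)^2\big)\to-\hat p\,t\big[\tfrac12\Delta'+\tfrac16p^2(t\Delta)'''+\dots\big].
$$

Eq. (5) now gives

$$
C_0=\kappa\!\int_k\!\big[\tfrac12Qf_0(t\Delta)''-Q_1f_0'\Delta\big],\qquad 
C_1=\kappa\!\int_k\! t\big[\tfrac14Q_1f_1'\Delta'-\tfrac1{12}Qf_1(t\Delta)'''\big]. \tag{8}
$$

We integrate by parts using $\int_k=-\int_{-\infty}^0t\,dt$. The boundary terms vanish for all propagators used below. For $\Delta=D_a$ one finds $C_n=\kappa\int_kf_n\rho_n$, and for $f_n=D_1$ one finds $C_n=\kappa\int_k\Delta\tau_n$, where

$$
\begin{aligned}
\rho_0&=x_aD_a^2\,(QD_a+Q_1/t), & \rho_1&=-\tfrac12tD_a\rho_0,\\
\tau_0&=D_1^2\,(Qx_1D_1-Q_1), & \tau_1&=\tfrac12x_1D_1\tau_0 .
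\end{aligned}\tag{9}
$$

To restore the couplings, we tag each propagator on the open fermion line by $\mathsf m$ or $\mathsf k$, according to whether its mass or momentum term is taken. For a string of tags $\nu$, let $[Y\cdots Y]_\nu$ be the ordered product of couplings with two modifications. Each line tagged $\mathsf m$ supplies its mass. Each $Y$ with an odd number of $\mathsf k$ lines to its left receives a tilde. For example,

$$[YYYY]_{\mathsf{mkm}}=M_1M_2\,YY\tilde Y\tilde Y,$$

where 1 and 2 are the first and last lines. Let $|\nu|\in\{0,1\}$ be the number of $\mathsf k$ tags modulo two. The one-loop result is

$$
(C_n^{(1)})_{ij}=\kappa\sum_{|\nu|=n}[Y^a_{i1}Y^{\bar a}_{1j}]_\nu\int_kD_1\rho_n , \tag{10}
$$

with internal fields summed. For $x_1=x_a=x$ the integrals are $(Q-3Q_1)/6x$ and $(Q-2Q_1)/24x$, which are the known values [2].

## 3. The two-loop coefficients

Without tadpoles, a two-loop 1PI graph has two, three or four vertices on the open fermion line. With two, the scalar line contains a one-loop self-energy. With three, the scalars meet at a trilinear vertex. With four, the two scalar lines are either nested (the rainbow) or crossed. These four classes give our main result:

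$$
\boxed{\begin{aligned}
(C_n^{(2)})_{ij}=\kappa^2\sum_{|\nu|=n}\Big\{&[Y^a_{i1}Y^{\bar b}_{1j}]_\nu\int_k\tau_nD_aH_{ab}D_b
+[Y^a_{i1}Y^b_{13}Y^{\bar b}_{32}Y^{\bar a}_{2j}]_\nu\int_kD_1D_2R_\nu\\
&+\lambda_{\bar ab\bar c}[Y^a_{i1}Y^c_{12}Y^{\bar b}_{2j}]_\nu\,T_\nu
+[Y^a_{i1}Y^b_{13}Y^{\bar a}_{32}Y^{\bar b}_{2j}]_\nu\,X_\nu\Big\}.
\end{aligned}}\tag{11}
$$

All internal fields are summed, and charges flow from $j$ to $i$. The functions $H$ and $R$ are given in Eqs. (13) and (15), and $T$ and $X$ in Eqs. (16)–(19). Sec. 3.3 evaluates all the integrals in closed form.

### 3.1 Self-energy insertions

With $\overline{\ln}\,x=\ln(x/\mu^2)$, the renormalized one-loop functions are

$$
J(x)=x(\overline{\ln}\,x-1),\qquad 
B_n(t;x,y)=-\int_0^1d\xi\,(1-\xi)^n\,\overline{\ln}\big[\xi x+(1-\xi)y-\xi(1-\xi)t\big]. \tag{12}
$$

They satisfy $2tB_1=(t+x-y)B_0+J(x)-J(y)$.

The scalar self-energy has no term linear in $F$, because no scalar or pseudoscalar can be formed from $F_{\mu\nu}$ and one momentum. It is therefore $\frac\kappa2\phi_{\bar a}H_{ab}(\Pi^2)\phi_b$, with the usual one-loop function

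$$
\begin{aligned}
H_{ab}(t)={}&\tfrac12\lambda_{\bar acd}\lambda_{b\bar c\bar d}B_0(t;x_c,x_d)-\tfrac12\lambda_{\bar abc\bar c}J(x_c)
-\tfrac12{\rm tr}(Y^{\bar a}_{32}Y^b_{23})M_2M_3B_0(t;x_2,x_3)\\
&-\tfrac14{\rm tr}(Y^{\bar a}_{32}\tilde Y^b_{23})\big[(x_2+x_3-t)B_0(t;x_2,x_3)-J(x_2)-J(x_3)\big].
\end{aligned}\tag{13}
$$

Here ${\rm tr}\,P_{L,R}=2$. Substituting $\Delta=\kappa D_aH_{ab}D_b$ in Eq. (8) gives the first term of Eq. (11).

In the rainbow, the inner loop consists of the fermion 3 and the scalar $b$, and $Q_2=Q_1$. Its field-free value is $M_3B_0+B_1\hat k$, with $B_n=B_n(t;x_3,x_b)$. Eq. (3) and the left side of Eq. (5) give its dipole part at any $t$:

$$
M_3\,\omega_0\mathcal F+\tfrac12\omega_1\{\hat k,\mathcal F\},\qquad \omega_n=(Q_1\partial_t+Q_3\partial_{x_3})B_n . \tag{14}
$$

The rest of the insertion is a function of $\hat\Pi$. It is covered by Eq. (8), with

$$f_0+f_1\hat k=\kappa D_1D_2(M_1+\hat k)(M_3B_0+B_1\hat k)(M_2+\hat k).$$

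Eq. (14) is already linear in $F$, so it is inserted between free propagators. To first order in $p$ we need only $\hat k\mathcal F\hat k\to0$ and $\hat kD_a((k-p)^2)\to-\frac12tD_a^2\hat p$. Reading off the coefficients of $\mathcal F$ and $\mathcal F\hat p$, and adding the two parts, we obtain

$$
\begin{aligned}
R_{\mathsf{mmm}}&=B_0\rho_0+\omega_0D_a, & R_{\mathsf{mmk}}&=B_0\rho_1-\tfrac12t\,\omega_0D_a^2,\\
R_{\mathsf{kmk}}&=tB_0\rho_0, & R_{\mathsf{kmm}}&=B_0\rho_1,\\
R_{\mathsf{mkk}}&=t\,(B_1\rho_0+\tfrac12\omega_1D_a), & R_{\mathsf{mkm}}&=B_1\rho_1-\tfrac14t\,\omega_1D_a^2,\\
R_{\mathsf{kkm}}&=R_{\mathsf{mkk}}, & R_{\mathsf{kkk}}&=tR_{\mathsf{mkm}} .
\end{aligned}\tag{15}
$$

### 3.2 Crossed and trilinear graphs

In the crossed graph, the fermions $1,3,2$ carry momenta $k$, $r-p$, $l$, where $r=k+l$. The scalars $a,b$ carry $p-k$ and $p-l$. Charge conservation gives $Q_3=Q_1+Q_2-Q$.

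We introduce the operators $\alpha_h=-\partial/\partial x_h$, which act only on denominators. Let $\langle N\rangle$ denote the renormalized integral $\int_k\int_lN\,D_1D_aD_2D_bD_3$ at $p=0$. We will show that

$$
X_\nu=\langle N_\nu\rangle,\qquad T_{\nu_1\nu_2}=\big\langle N_{\nu_1\mathsf m\nu_2}\big|_{\alpha_3=0}\big\rangle . \tag{16}
$$

In $T$, line 3 stands for the scalar $c$ and has momentum $k-l$. We use the abbreviations

$$
\begin{gathered}
\chi=k\cdot l,\qquad G=\chi^2-k^2l^2,\qquad o=k^2l+l^2k,\\
s_1=\alpha_a+\alpha_b+\alpha_3,\qquad s_2=\alpha_a\alpha_b+\alpha_3(\alpha_a+\alpha_b),\\
v=\alpha_ak+\alpha_bl+\alpha_3r,\qquad w=\alpha_bl-\alpha_ak,\\
u=\alpha_b(\alpha_a+\alpha_3)k-\alpha_a(\alpha_b+\alpha_3)l,\qquad W=s_1+\tfrac12v^2,\\
Z(q)=-\tfrac1{12}(3s_1+v^2)\,v\cdot q+\tfrac14u\cdot q-\tfrac16s_2\big[(v\cdot k)(l\cdot q)-(v\cdot l)(k\cdot q)\big],\\
V(q)=(k\cdot q)(v\cdot l)-\tfrac13\big[(v\cdot k)(l\cdot q)-\chi\,v\cdot q\big].
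\end{gathered}\tag{17}
$$

The numerators for $C_0$ are

$$
\begin{aligned}
N_{\mathsf{mmm}}&=QW-Q_1\alpha_1-Q_2\alpha_2-Q_3\alpha_3,\\
N_{\mathsf{kmk}}&=Q(\chi W+\tfrac13s_2G)+\tfrac12\chi\big[Q_1(\alpha_a-\alpha_1)+Q_2(\alpha_b-\alpha_2)\big],\\
N_{\mathsf{mkk}}&=l\cdot r\big[QW-Q_1\alpha_1+\tfrac12(Q-Q_3)\alpha_3+\tfrac12Q_2(\alpha_b-\alpha_2)\big]+Q(\tfrac13s_2G+\alpha_a\chi),\\
N_{\mathsf{kkm}}&=k\cdot r\big[QW-Q_2\alpha_2+\tfrac12(Q-Q_3)\alpha_3+\tfrac12Q_1(\alpha_a-\alpha_1)\big]+Q(\tfrac13s_2G+\alpha_b\chi).
\end{aligned}\tag{18}
$$

Those for $C_1$ are

$$
\begin{aligned}
N_{\mathsf{mmk}}={}&QZ(l)+\tfrac12(Q_1\alpha_1+Q_3\alpha_3)\,v\cdot l-\tfrac14Q_1\alpha_1\alpha_a\chi\\
&+\tfrac14Q_2\big[(\alpha_2+\alpha_b)\,v\cdot l+\alpha_b(2+\alpha_2l^2)\big],\\[2pt]
N_{\mathsf{kmm}}={}&QZ(k)+\tfrac14Q_1\big[(\alpha_1-\alpha_a)\,v\cdot k-\alpha_a(2+\alpha_1k^2)\big]+\tfrac14Q_2\alpha_2\alpha_b\chi,\\[2pt]
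N_{\mathsf{mkm}}={}&Q\big[Z(r)-\tfrac12W+\tfrac12(\alpha_b-\alpha_a)+\tfrac14v\cdot w\big]+(Q_1\alpha_1+\tfrac12Q_3\alpha_3)(1+\tfrac12v\cdot r)\\
&-\tfrac14Q_1\alpha_1\alpha_a\,k\cdot r+\tfrac14Q_2\alpha_2\alpha_b\,l\cdot r,\\[2pt]
N_{\mathsf{kkk}}={}&Q\big[Z(o)+\tfrac13\chi W-\tfrac1{12}\chi s_1-\tfrac16(k\cdot v)(l\cdot v)+\tfrac16s_2G-\tfrac14(\alpha_b-\alpha_a)\chi-\tfrac14V(w)\big]\\
&+\tfrac14Q_1\big[(\alpha_1-\alpha_a)(v\cdot o-\chi)-\alpha_a(2\,l\cdot r+\alpha_1\,k\cdot o)\big]\\
&+\tfrac14\big[Q_2(\alpha_2+\alpha_b)+Q_3\alpha_3\big]\big[\chi+V(r)\big]+\tfrac14Q_2\alpha_b(2\,k\cdot r+\alpha_2\,l\cdot o).
\end{aligned}\tag{19}
$$

We derive these expressions in four dimensions, which is justified in Sec. 3.3.

*The term linear in the field.* The charge flow is the sum of three flows. A charge $Q_1$ circulates through $1,a,3$, and a charge $Q_2$ through $2,3,b$. A charge $Q$ passes along $b$, backwards along $3$, and along $a$. By Eq. (4), the phase is

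$$Q_1[1,a]+Q_2[b,2]+Q\big([a,b]-[a,3]-[3,b]\big).$$

Momentum derivatives act as $\partial D_h/\partial q_h=2q_h\alpha_hD_h$. The entire $p$ dependence of the denominators is the operator

$$\mathcal E=\exp(-2p\cdot v+s_1p^2).$$

Set $S_1=M_1+\hat k$, $S_2=M_2+\hat l$ and $S_3=M_3+\hat r-\hat p$. The field-free numerator is $\mathcal ES_1S_3S_2$. Adding the phase to the spin terms of Eq. (3), the numerator of $\Sigma_F$ is $\mathcal E$ times

$$
\begin{aligned}
&Q_1L_1S_3S_2+Q_2S_1S_3L_2-\tfrac12Q_3\alpha_3S_1\{S_3,\mathcal F\}S_2\\
&\quad+4Q(s_2\,k\theta l-u\theta p)S_1S_3S_2+\tfrac12QS_1\big[\hat w-(\alpha_b-\alpha_a)\hat p,\mathcal F\big]S_2,
\end{aligned}\tag{20}
$$

where

$$
\begin{aligned}
L_1&=-\tfrac12\alpha_1\{S_1,\mathcal F\}+\tfrac12\alpha_a[\mathcal F,\hat k-\hat p]+4\alpha_1\alpha_a(k\theta p)S_1,\\
L_2&=-\tfrac12\alpha_2\{S_2,\mathcal F\}+\tfrac12\alpha_b[\hat l-\hat p,\mathcal F]+4\alpha_2\alpha_b(p\theta l)S_2 .
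\end{aligned}
$$

Each commutator comes from differentiating the momentum term of a fermion line, so it gives that line the tag $\mathsf k$.

In the trilinear graph, both $p$ and the charge $Q$ pass directly from $b$ to $a$, and line 3 has no spin term. Its numerator is Eq. (20) with $S_3=1$, $\alpha_3=0$ and the last term dropped. This gives the relation between $T$ and $X$ in Eq. (16).

*The projection.* Replace $\mathcal F$ by $\sigma^{\mu\nu}$ and multiply from the left by $\sigma_{\mu\nu}/12$. This operation commutes with the integration and turns the right side of Eq. (5) into $C_0+C_1\hat p$. It annihilates terms with an odd number of gamma matrices to the left of $\mathcal F$. On the other terms it gives

$$
\mathcal F\Gamma\to\Gamma,\qquad \hat q\hat q'\mathcal F\Gamma\to\tfrac13(\hat q\hat q'+2\hat q'\hat q)\Gamma,\qquad (q\theta q')\Gamma\to\tfrac1{24}[\hat q,\hat q']\Gamma, \tag{21}
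$$

for any Dirac matrix $\Gamma$. These rules follow from $\sigma_{\mu\nu}\sigma^{\mu\nu}=12$, $\sigma_{\mu\nu}\sigma^{\rho\lambda}\sigma^{\mu\nu}=-4\sigma^{\rho\lambda}$ and $q\theta q'=\frac18\{\hat q,[\hat q',\mathcal F]\}$.

We then average over simultaneous Lorentz rotations of $k$ and $l$. For $C_0$ this amounts to setting $p=0$ and taking a quarter of the trace. In particular, $4(k\theta l)$ multiplied by $\hat k\hat l$, $\hat r\hat l$ or $\hat k\hat r$ gives $G/3$.

For $C_1$, let $q,q'$ be linear combinations of $k$ and $l$. The averages of $(p\cdot q)\hat q'$, $\hat q\hat q'\hat p$ and $\hat q\hat p\hat q'$ are $(q\cdot q')\hat p$ times $\frac14$, $1$ and $-\frac12$, respectively. We also have $\hat k\hat r\hat l=\hat o$ and $\frac12[\hat k,\hat l]\hat q=(l\cdot q)\hat k-(k\cdot q)\hat l$. Multiplying by $\mathcal E=1-2p\cdot v+O(p^2)$ and applying Eq. (21) gives the following table, in which $\zeta$ is any scalar.

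| Term in Eq. (20) | Contribution to the $C_1$ numerator |
|---|---|
| $\mathcal F(\hat q-\zeta\hat p)$ | $-\zeta-\frac12v\cdot q$ |
| $\mathcal F\hat k(\hat r-\hat p)\hat l$ | $\frac12(\chi-v\cdot o)$ |
| $\mathcal F\hat p\hat r\hat l$ | $l\cdot r$ |
| $\hat k(\hat q-\zeta\hat p)\mathcal F\hat l$ | $-\frac12[\zeta\chi+V(q)]$ |
| $\hat k\hat r\mathcal F\hat p$ | $k\cdot r$ |
| $4(q\theta p)\hat q'$ | $-\frac14q\cdot q'$ |
| $4(k\theta l)(\hat q-\zeta\hat p)$ | $-\frac16[(v\cdot k)(l\cdot q)-(v\cdot l)(k\cdot q)]$ |
| $4(k\theta l)\hat k\hat p\hat l$ | $-\frac16G$ |

*The field-free term.* Eq. (5) also requires $\Sigma_0'(0)$ and $\Sigma_1'(0)$. The first is $\frac18\Box_p$ of the scalar part of the numerator. The second is $\frac1{48}\Box_p\partial_{p^\mu}$ of its vector part. Both are evaluated at $p=0$, with the results

$$
\begin{aligned}
\Sigma_0':\quad&\mathcal E\to W,\qquad \mathcal E\hat q\hat q'\to(q\cdot q')W,\qquad \mathcal E\hat p\hat q,\ \mathcal E\hat q\hat p\to-\tfrac12v\cdot q,\\
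\Sigma_1':\quad&\mathcal E\hat q\to-\tfrac16(3s_1+v^2)\,v\cdot q,\qquad \mathcal E\hat p\to W,\\
&\mathcal E\hat k\hat p\hat l\to-\tfrac23\chi W+\tfrac16\chi s_1+\tfrac13(k\cdot v)(l\cdot v).
\end{aligned}\tag{22}
$$

Adding $Q\Sigma_0'$ or $\frac12Q\Sigma_1'$ to the projection of Eq. (20), for each string of tags, gives Eqs. (18) and (19).

### 3.3 Renormalization and closed form

The dipole operators have dimension five and six, so there is no overall divergence. The subdivergences of the insertion graphs have been removed in Eq. (12). The trilinear graph has none, by power counting.

In the crossed graph, the loop $(1,a,3)$ diverges logarithmically when both of its fermion lines have the tag $\mathsf k$. At large $k$ it behaves as $\hat k\hat k/(-k^2)^3=-1/(k^2)^2$, with a coefficient independent of $d=4-2\epsilon$. With the $\overline{\rm MS}$ measure,

$$\int_k(\mu^2-k^2)^{-2}=1/\epsilon+O(\epsilon).$$

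The remaining $l$ integral is the finite one-loop dipole. Its extra phase term $[b,2]$ is a total derivative in $l$ and vanishes for any $d$. The vertex counterterm is therefore equivalent to subtracting the large-$k$ term from the integrand, with $(k^2)^{-2}$ replaced by $(\mu^2-k^2)^{-2}$. The same holds for the loop $(2,b,3)$, and the loop $(1,a,2,b)$ converges.

The subtracted Euclidean integral converges absolutely. We may thus perform the algebra of Sec. 3.2 at $d=4$, and no $\gamma_5$ ambiguity arises. The resulting scalar integrals can be continued back to $d$ dimensions and minimally subtracted term by term. With subdivergences removed, their finite parts are [19]

$$
D_x(k)D_y(l)D_z(k\pm l)\to I(x,y,z),\qquad D_x(k)D_y(l)\to J(x)J(y). \tag{23}
$$

The function $I$ is symmetric in its arguments. For $x,y\le z$,

$$
\begin{aligned}
I={}&\sum_{\rm cyclic}\Big[\tfrac12(x-y-z)\,\overline{\ln}\,y\;\overline{\ln}\,z+2x\,\overline{\ln}\,x-\tfrac52x\Big]\\
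&-\beta\Big[\ln z_+\ln z_--\tfrac12\ln\tfrac xz\ln\tfrac yz-{\rm Li}_2(z_+)-{\rm Li}_2(z_-)+\tfrac{\pi^2}6\Big],
\end{aligned}\tag{24}
$$

where $\beta^2=x^2+y^2+z^2-2xy-2xz-2yz$ and $z_\pm=[z\pm(x-y)-\beta]/2z$.

Consider the coefficient of one monomial in the $\alpha_h$ in Eq. (18) or (19). Write it as a polynomial $N(k^2,l^2,q_3^2)$, using $\chi=\pm\frac12(q_3^2-k^2-l^2)$, with the upper sign for $X$ and the lower for $T$. Define

$$\delta_xf=\frac{f(x_1)-f(x_a)}{x_1-x_a},\qquad \delta_yf=\frac{f(x_2)-f(x_b)}{x_2-x_b},$$

which become derivatives for equal masses. With $z=x_3$ and $N_0=N(x,y,z)$,

$$
\begin{aligned}
\langle N\rangle=\delta_x\delta_y\Big[&N_0\,I(x,y,z)+\frac{N(x,y,x+y)-N_0}{z-x-y}J(x)J(y)\\
&+\frac{N(y+z,y,z)-N_0}{x-y-z}J(y)J(z)+\frac{N(x,x+z,z)-N_0}{y-x-z}J(x)J(z)\Big].
\end{aligned}\tag{25}
$$

The derivatives $\alpha_h$ then act on this expression.

To prove Eq. (25), decompose the integrand into partial fractions in each of the three variables. Terms that are polynomial in two variables are scaleless and vanish. Every numerator is at most cubic in $k^2$ and in $l^2$, which have two denominators each. It is at most quadratic in $q_3^2$, which has one. All polynomial parts are therefore at most linear. A factor $(k\pm l)^2$ multiplying $D_x(k)D_y(l)$ can be replaced by $x+y$, and similarly for the other two pairs. Eq. (23) then gives Eq. (25).

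For the insertion graphs, integrate the $\partial_t$ in $\omega_n$ by parts and express $B_1$ through $B_0$. The rational coefficients decrease at large $t$ and have at most a simple pole at $t=0$. Partial fractions reduce the integrals to

$$
\int_k\frac{B_0(t;y,z)}{x-t}\to I(x,y,z),\qquad \int_k\frac1{x-t}\to J(x), \tag{26}
$$

and their mass derivatives, with $x=0$ for the pole at $t=0$. This completes the evaluation of Eq. (11).

### 3.4 An example

The scotogenic model [20] contains three Majorana singlets $N_i$ and an inert doublet $\eta$, with

$$\mathcal L\supset-y_{i\ell}\,\bar N_iP_L(\ell\,\eta^+-\nu_\ell\,\eta^0)+{\rm h.c.}$$

Suppose that, at the scale $\mu$, the singlets and all components of $\eta$ have a common mass $M$ and $y^\dagger y$ is diagonal. The one-loop $\mu\to e\gamma$ amplitude is proportional to $(y^\dagger y)_{e\mu}$ and vanishes.

At two loops the only off-diagonal structure is $\Xi=y^\dagger y^*y^Ty$. It need not vanish. For instance, take $y=\mathcal V\,{\rm diag}(y_e,y_\mu,y_\tau)$ with $\mathcal V$ unitary and

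$$\mathcal V^T\mathcal V=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\oplus1 .$$

Then $\Xi_{e\mu}=\frac12y_ey_\mu(y_e^2-y_\mu^2)$.

A two-loop graph with a vector boson has at most two factors of $y$, so it is flavor diagonal. So is the one-loop matrix $U$. Eq. (11) therefore gives the complete leading amplitude. Only $X_{\mathsf{mkm}}$ and $R_{\mathsf{mkm}}$ contribute, with $Q_1=Q_2=0$ and $x_3\to0$.

For the crossed graph, write $D_h=\int_0^\infty d\alpha_h\,e^{-\alpha_h(x_h-q_h^2)}$, so that the $\alpha_h$ become Schwinger parameters. Let

$$\Lambda_1=\alpha_1+\alpha_a,\qquad \Lambda_2=\alpha_2+\alpha_b,\qquad \mathcal U=\Lambda_1\Lambda_2+\alpha_3(\Lambda_1+\Lambda_2).$$

The momentum integrals give $\mathcal U^{-2}$ times a Gaussian average. The contractions of $k^\mu k^\nu$, $l^\mu l^\nu$ and $k^\mu l^\nu$ are $-g^{\mu\nu}/2\mathcal U$ times $\Lambda_2+\alpha_3$, $\Lambda_1+\alpha_3$ and $-\alpha_3$. With $Q_3=-Q$, Eq. (19) becomes

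$$
N_{\mathsf{mkm}}\to\frac{Q}{2\mathcal U}\Big[(\overline W+\alpha_3)(\alpha_a\alpha_b-\alpha_1\alpha_2)+\alpha_1\alpha_2(\alpha_b-\alpha_a)\Big], \tag{27}
$$

where the average of $W$ is

$$\overline W=\big[\alpha_1\alpha_a\Lambda_2+\alpha_2\alpha_b\Lambda_1+\alpha_3(\alpha_1+\alpha_b)(\alpha_2+\alpha_a)\big]/\mathcal U .$$

The first term of Eq. (27) is odd under $(1\leftrightarrow a,\,2\leftrightarrow b)$. The second is odd under the reflection $(1\leftrightarrow2,\,a\leftrightarrow b)$. Both integrate to zero for equal masses.

In the rainbow, the inner fermion is an antineutrino or a charged antilepton, and the latter has $Q_3=-Q$. Set $M=1$, $s=-t$ and $L=\ln(M^2/\mu^2)$. Then

$$
B_1=1-\frac L2+\frac1{2s}-\frac{(1+s)^2}{2s^2}\ln(1+s),\qquad 
\partial_{x_3}B_1=\frac{\ln(1+s)}{s^2}-\frac1s .
$$

Summing Eq. (15) over both components gives

$$
Q\int_0^\infty ds\left[\frac{s^2B_1}{(1+s)^6}+\frac{s-\ln(1+s)}{4(1+s)^4}\right]=Q\left[\frac1{360}-\frac L{60}+\frac1{72}\right].
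$$

With $Q=-1$ and $m_e$ neglected, we obtain

$$
\mathcal D^R_{e\mu}=-\frac{m_\mu\,\Xi_{e\mu}}{60\,(16\pi^2)^2M^2}\left(1-\ln\frac{M^2}{\mu^2}\right). \tag{28}
$$

If the degeneracy holds at $\mu=M$, Eq. (7) gives

$$
{\rm BR}(\mu\to e\gamma)\simeq3.6\times10^{-14}\,|\Xi_{e\mu}|^2\,(1\ {\rm TeV}/M)^4 .
$$

For $|\Xi_{e\mu}|=1$ and $M\lesssim0.7$ TeV, this exceeds the MEG II limit of $1.5\times10^{-13}$ [21], although the one-loop rate is zero.

### 3.5 Validation

We have checked the result analytically in three ways.

1. **Comparison with published two-loop results.** Ref. [11] computes the electric dipole moment from the scotogenic crossed graph for general masses. Its Feynman parameters correspond to
$$(\alpha_1,\alpha_a,\alpha_3,\alpha_2,\alpha_b)\propto\big(xu,\;zu,\;yu,\;y(1-y)s,\;y(1-y)t\big),$$
for which $d^5\alpha/\mathcal U^2$ is the flat measure. The numerator of Eq. (27) of that paper becomes
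$$-\frac{\alpha_1\alpha_b\Lambda_2[\alpha_2\Lambda_1+\alpha_3(\alpha_2+\alpha_a)]}{\mathcal U^2}+\frac{\alpha_3(\alpha_a\alpha_b-\alpha_1\alpha_2)(\alpha_1\alpha_b-\alpha_a\alpha_2)}{2\,\mathcal U^2}.$$
Only the reflection-odd part contributes to the electric dipole moment. It equals $-\alpha_1\alpha_2(\alpha_b-\alpha_a)/2\mathcal U$, as does the odd part of our Eq. (27) for $Q=-1$. In addition, the rainbow integrals for $\mathsf{mkm}$ and $\mathsf{kkk}$ are symmetric in $x_1$ and $x_2$. This reproduces the cancellation of their electric dipole moments found in Refs. [11,13].

2. **Supersymmetry.** The anomalous magnetic moment vanishes when supersymmetry is exact [22]. In a Wess–Zumino model, only $T_{\mathsf{kk}}$ and $X_{\mathsf{kmk}}$ contribute to $C_0^{(2)}$. For five given internal superfields there are two graphs of each kind, with equal coupling factors. They differ in which line at each external vertex is the fermion.

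   The square bracket in $N_{\mathsf{kmk}}$ cancels among them, because $\chi$ has opposite signs in $T$ and $X$. The Gaussian average of the remainder is $Q[c_1c_2+(\pm2\alpha_3\overline W-s_2)/\mathcal U]$, with the upper sign for $X$. Here $c_hp$ is the mean momentum of line $h$, and $\overline W$ is common to the four graphs. They satisfy $\sum c_1c_2=1$ and $\sum s_2=\mathcal U$, so the sum vanishes for all masses and charges.

3. **Scale independence.** In the example, the singlet masses run as
$$d(M^\dagger M)/d\ln\mu=2\kappa M^2(yy^\dagger+y^*y^T).$$
At equal masses, the derivative of $\int_kD_1\rho_1$ with respect to $x_1$ is $-Q/60M^4$. Hence $d(C_1^{(1)})_{e\mu}/d\ln\mu=-\kappa^2Q\,\Xi_{e\mu}P_R/30M^2$, which cancels the explicit scale dependence in Eq. (28).

## 4. Summary

We have extended the generic dipole coefficients used by FlavorKit from one loop to two loops for all Yukawa, trilinear and quartic scalar interactions. The result is Eq. (11), with the closed forms (25) and (26). It needs only the masses, charges and tree-level vertices of a model, so it can be applied in the same way as the one-loop expressions. The scotogenic example shows that the new terms can give an observable rate where the one-loop amplitude vanishes.

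Graphs with internal vector bosons must be added separately, and several important classes of them are known [6–8]. If would-be Goldstone bosons are included among the scalars, the vector graphs must be taken in the same gauge. Graphs with a cut through light particles only require the usual low-energy treatment. We have not considered the other operators of FlavorKit or implemented the formulas in a code.
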